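\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[left=2.8cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\newterm}[1]{\textbf{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Foulkes' conjecture up to a catalyst}
\author{Claude}
\date{Autonomous unpublished manuscript}

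\begin{abstract}
Is $\Sym^a(\Sym^b V)$ a subrepresentation of $\Sym^b(\Sym^a V)$ whenever $a \le b$? This is Foulkes' conjecture from 1950, which is known for $a \le 6$ and for $b \ge a(a-1)$. Does the containment at least hold after tensoring both sides with a suitable nonzero representation?

We show that it does for all but finitely many pairs $(a,b)$, with a set of possible exceptions that does not depend on $V$. In particular, this covers $b = a+1$ for all large $a$. The main step is the inequality $h_b[h_a](x) \ge h_a[h_b](x)$ for nonnegative $x$ in any number of variables, together with the exact order of vanishing of the difference. It also yields asymptotic containment with a bounded number of additional copies, and Foulkes' inequality between spaces of invariants in Specht modules with a bounded number of rows and a long third row.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

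This paper establishes the following catalytic form of Foulkes' conjecture.

\begin{thm}\label{main}
There is an absolute constant $a_0$ with the following property. For $b \ge a \ge a_0$ and $V = \C^n$ of any dimension $n \ge 1$, put
\[
\rho \coloneqq \Sym^a(\Sym^b V), \qquad \sigma \coloneqq \Sym^b(\Sym^a V).
\]
Then $\rho$ is contained in $\sigma$ in two senses:
\begin{enumerate}[label=(\alph*)]
\item \newterm{Catalytic}: some nonzero polynomial representation $\eta$ of $\GL(V)$ satisfies
\[
\rho \otimes \eta \hookrightarrow \sigma \otimes \eta .
\]
\item \newterm{Asymptotic}: for some $k_0 \in \N$, we have embeddings of $\SU(n)$-representations
\[
\rho^{\otimes k} \hookrightarrow \sigma^{\otimes (k+k_0)} \qquad \forall k \ge 1 .
\]
\end{enumerate}
\end{thm}

All representations are complex and finite-dimensional. The \newterm{catalyst} $\eta$ and the number $k_0$ may depend on $a$, $b$ and $n$.

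Foulkes' conjecture~\cite{foulkes} asserts that $\rho \hookrightarrow \sigma$ for all $a \le b$. For $n = 2$, the two representations are isomorphic by Hermite reciprocity. In arbitrary dimension, the conjecture is known for $a = 2$~\cite{thrall}, $a = 3$~\cite{DS}, $a = 4$~\cite{mckay,MN}, $a = 5$~\cite{CIM} and $a = 6$~\cite{sixth}, and for $a + b \le 19$~\cite{EPW}. It is also known for constituents with a very long first row~\cite{manivel,BP}. Brion proved it for $b$ sufficiently large in terms of $a$~\cite{brion}, and a recent preprint proves it for $b \ge a(a-1)$~\cite{quadratic}. Together with this last result, Theorem~\ref{main} shows that \emph{catalytic containment holds for all but finitely many pairs $a \le b$, simultaneously in all dimensions}.

The characters of $\rho$ and $\sigma$ are the plethysms $h_a[h_b]$ and $h_b[h_a]$ of complete symmetric polynomials in $n$ variables. The conjecture says that
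\[
D \coloneqq h_b[h_a] - h_a[h_b]
\]
is Schur positive. Harman~\cite{harman} has formulated the weaker conjecture that $D$ has nonnegative coefficients. Each of these conjectures implies catalytic containment, which in turn implies that $D$ is nonnegative on $\R_+^n$. To our knowledge, not even this last statement was known for an infinite family of pairs with $7 \le a < b < a(a-1)$. Most of the paper is devoted to proving it in the following form.

\begin{thm}\label{ineq}
There is an absolute constant $a_0$ such that for all $b > a \ge a_0$, all $n \ge 3$ and all $x_1 \ge \dots \ge x_n \ge 0$,
\begin{equation}\label{ineq_eq}
h_b[h_a](x) - h_a[h_b](x) \;\ge\; \frac{x_1^{ab-a-2}\, x_2^{a}\, x_3^{2}}{288\, b^2}.
\end{equation}
\end{thm}

The exponents are optimal: by Lemma~\ref{support}, the left-hand side is also bounded above by a constant multiple of the same monomial.

\begin{rem}
Catalytic and asymptotic containment of $\SU(n)$-representations were studied by Fritz~\cite{fritz}. He showed that catalytic containment follows from a strict inequality between the characters, provided that the first weight polytope lies in the interior of the second. That criterion does not apply to Foulkes' pair, since the two weight polytopes are equal. The order of vanishing in~\eqref{ineq_eq} is what replaces the hypothesis on the polytopes.
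\end{rem}

Section~\ref{sec_back} explains how an inequality like~\eqref{ineq_eq} produces a catalyst. After some preparations in Section~\ref{sec_prep}, we prove Theorem~\ref{ineq} in Section~\ref{sec_ineq} and Theorem~\ref{main} in Section~\ref{sec_main}. The argument for $a < b \le a^2$ is independent of all earlier work on Foulkes' conjecture, while for $b > a^2$ we quote~\cite{quadratic}. Section~\ref{sec_sym} gives a consequence for the symmetric groups.

We do not prove Foulkes' conjecture itself in any new case. Also, our constant $a_0$ is effective but very large, so that the following remains open.

\begin{prob}
Prove~\eqref{ineq_eq}, with any positive constant, for the finitely many remaining pairs with $7 \le a < a_0$ and $a < b < a(a-1)$.
\end{prob}

\section{Background: A Positivstellensatz for Schur positivity}\label{sec_back}

The next statement is a case of Handelman's theory of eventual positivity~\cite{handelman1,handelman2}. We include the short reduction to P\'olya's theorem~\cite{polya}. The latter says that if a form in $t_1,\dots,t_r$ is positive on the standard simplex, then its product with a suitable power of $t_1 + \dots + t_r$ has nonnegative coefficients.

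\begin{prop}[Handelman]\label{handelman}
Let $E \subseteq \N^n$ be a nonempty set of exponents of the same positive degree. Put $P \coloneqq \sum_{\alpha \in E} x^\alpha$, and let $f = \sum_{\alpha \in E} f_\alpha x^\alpha$ be a real polynomial. If $f \ge cP$ on $\R_{>0}^n$ for some $c > 0$, then $P^N f$ has nonnegative coefficients for some $N \in \N$.
\end{prop}

\begin{proof}
Let $g_1,\dots,g_r \in \R[t_\alpha : \alpha \in E]$ be forms generating the ideal of relations among the $x^\alpha$. Their common zeros in the standard simplex of $\R^E$ form the nonnegative part of a toric variety. This is the closure of the set of points $(x^\alpha/P(x))_{\alpha \in E}$ with $x \in \R_{>0}^n$~\cite[Theorem~3.2]{GMS}, and so $\sum_\alpha f_\alpha t_\alpha \ge c$ on it. By compactness, $\sum_\alpha f_\alpha t_\alpha + C \sum_i g_i^2$ is positive on the whole simplex for large $C$. Homogenize this polynomial using $\sum_\alpha t_\alpha$, apply P\'olya's theorem, and substitute $t_\alpha = x^\alpha$.
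\end{proof}

\begin{prop}\label{catalyst}
Suppose in addition that $E$ and $f$ are symmetric. Then there is a nonzero homogeneous Schur positive integer polynomial $g$ such that $fg$ is Schur positive.
\end{prop}

\begin{proof}
Let $\delta \coloneqq (n-1,\dots,1,0)$, and let $\sum_\alpha c_\alpha x^\alpha$ be a symmetric polynomial of degree at most $M$. Then each $M\delta + \alpha$ is a partition, and the bialternant formula gives the Brauer--Klimyk rule
\[
s_{M\delta} \sum_\alpha c_\alpha x^\alpha = \sum_\alpha c_\alpha s_{M\delta + \alpha}.
\]
Applying this to $P^N$ and $P^N f$ shows that $g \coloneqq P^N s_{M\delta}$ works for large $M$.
\end{proof}

\section{Two expansions of the Foulkes characters}\label{sec_prep}

An \newterm{alphabet} is a finite multiset $X$ of nonnegative reals that are not all zero. We write $h_k[X]$ and $p_j[X]$ for its complete symmetric polynomials and power sums~\cite{macdonald}, and put
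\[
r_k[X] \coloneqq h_k[X]/h_{k-1}[X] \qquad (k \ge 1).
\]
We omit $X$ when it is clear from the context. The following facts are elementary.

\begin{lem}\label{basic}
Let $X$ be an alphabet.
\begin{enumerate}[label=(\roman*)]
\item\label{b_conc} The ratio $r_k$ is nonincreasing in $k$. In particular, $h_{k+l} \le h_k h_l$.
\item\label{b_low} We have $r_k \ge p_1/k$. In particular, $h_k \ge p_1^k/k!$.
\item\label{b_mono} The ratio $r_k$ is a nondecreasing function of each element of $X$.
\item\label{b_shift} If all elements of $X$ are at most $q$, then $k(r_k - q)$ is nonincreasing in $k$. In particular, $r_k \le q + (p_1 - q)/k$.
\item\label{b_sum} If $h_1 + \dots + h_l \le l/2$ for some $l \ge 1$, then $\sum_{k \ge 0} h_k \le 2\sum_{k=0}^l h_k$.
\item\label{b_comp} If $\kappa \ge 1$ and $p_j[X'] \le \kappa\, p_j[X]$ for all $j$, then $h_k[X'] \le \kappa^k h_k[X]$ for all $k$.
\end{enumerate}
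\end{lem}

\begin{proof}
Part~\ref{b_conc} follows from $h_k^2 - h_{k-1}h_{k+1} = s_{(k,k)} \ge 0$. It implies that $h_{k-j}/h_k$ is nondecreasing in $k$, where $h_i = 0$ for $i < 0$. Newton's identity $k h_k = \sum_{j \ge 1} p_j h_{k-j}$ gives~\ref{b_low}. For $t \in X$, the derivative $\partial_t \log h_k = \sum_{j \ge 1} t^{j-1} h_{k-j}/h_k$ is nondecreasing in $k$, which gives~\ref{b_mono}. Newton's identities for $k$ and $k-1$ combine to
\[
k(r_k - q) = p_1 - q - \sum_{j \ge 1} (q p_j - p_{j+1})\, \frac{h_{k-1-j}}{h_{k-1}},
\]
and $qp_j \ge p_{j+1}$ gives~\ref{b_shift}. In~\ref{b_sum}, some $1 \le i \le l$ has $h_i \le 1/2$, and then $h_{mi+k} \le 2^{-m} h_k$. Finally, \ref{b_comp} follows from $h_k = \sum_{\lambda \vdash k} p_\lambda/z_\lambda$.
\end{proof}

From now on, let $2 \le a < b$ and $n \ge 3$. We abbreviate
\[
F_{l,m} \coloneqq h_m[h_l], \qquad \text{so that} \qquad D = F_{a,b} - F_{b,a}.
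\]
Thus $F_{l,m}$ enumerates multisets of $m$ monomials of degree $l$. By homogeneity we may take $x_1 = 1$, and we write
\[
x = (1,y), \qquad y = (q,z), \qquad z = q\zeta .
\]
In numerical estimates we assume $1 \ge q \ge z_1 \ge z_2 \ge \dots \ge 0$ and $z_1 > 0$. We use the notation
\[
u_k \coloneqq h_k(y), \qquad v_k \coloneqq h_1(\zeta) + \dots + h_k(\zeta),
\]
as well as $[m] \coloneqq 1 + q + \dots + q^{m-1}$ and $[m]_k \coloneqq [m][m-1]\cdots[m-k+1]$, which is zero for $k > m$.

The first expansion separates off the variable $x_1$. Let $\A_m$ be the alphabet of all monomials in $y$ of degrees $1,\dots,m$. Then $F_{l,m} = \sum_{k \le m} h_k[\A_l]$, and telescoping gives
\begin{equation}\label{steps}
D = \sum_{m=a+1}^b \Big( h_m[\A_a] - (F_{m,a} - F_{m-1,a}) \Big).
\end{equation}
Here $F_{m,a} - F_{m-1,a}$ enumerates the multisets of $a$ monomials in $y$ of degree at most $m$ in which the degree $m$ occurs. Removing one monomial of degree $m$ shows that
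\begin{equation}\label{overcount}
F_{m,a} - F_{m-1,a} \le u_m F_{m,a-1} \qquad \text{coefficientwise in } y.
\end{equation}

The second expansion separates off $x_1$ and $x_2$. Let $\W_m \subseteq \A_m$ consist of the monomials that involve a variable from $z$. Then
\begin{equation}\label{W_sum}
p_1[\W_m] = \sum_{i=1}^m q^i v_i .
\end{equation}
The value $h_k(1,q,\dots,q^a)$ is the Gaussian binomial coefficient $\qbin{a+k}{a}$. With $G \coloneqq \qbin{a+b}{a} \ge 1$, we therefore have
\begin{equation}\label{expansion}
F_{a,b} = \sum_{k=0}^b \qbin{a+b-k}{a} h_k[\W_a] = G \sum_{k=0}^b \frac{[b]_k}{[a+b]_k}\, h_k[\W_a].
\end{equation}
This holds for any pair of indices, and $G$ is symmetric in $a$ and $b$.

Define the partition $\theta \coloneqq (ab-a-2,\,a,\,2)$ and the set
\[
E \coloneqq \{ \alpha \in \N^n : |\alpha| = ab,\ \alpha_i \le \theta_1,\ \alpha_i + \alpha_j \le \theta_1 + \theta_2 \text{ for all } i \ne j \}.
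\]
Summation by parts shows that for $x_1 \ge \dots \ge x_n \ge 0$ and $\alpha \in \N^n$ with $|\alpha| = ab$,
\begin{equation}\label{dominance}
\alpha_1 \le \theta_1, \quad \alpha_1 + \alpha_2 \le \theta_1 + \theta_2 \qquad \Longrightarrow \qquad x^\alpha \le x^\theta .
\end{equation}

\begin{lem}\label{support}
The components of $D$ of degrees $0$ and $1$ in $z$ vanish, and the component of degree $2$ is
\begin{equation}\label{second}
G\, \frac{q^a\, [b-a][a-1][b-1]}{[a+b][a+b-1]}\, h_2(z).
\end{equation}
Moreover, all exponents occurring in $D$ lie in $E$, and $x^\theta$ has coefficient $1$.
\end{lem}

\begin{proof}
The elements of $\W_a$ of degree $1$ in $z$ are the $q^j z_i$ with $0 \le j < a$, and those of degree $2$ sum to $[a-1]h_2(z)$. By~\eqref{expansion} and the Cauchy formula, the components of $F_{a,b}/G$ of degrees $0$, $1$ and $2$ are therefore $1$, $\frac{[a][b]}{[a+b]} h_1(z)$ and
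\[
\frac{[b][a-1]}{[a+b]}\, h_2(z) + \frac{[b]_2}{[a+b]_2} \left( \frac{[a][a+1]}{[2]}\, h_2(z) + \frac{q[a][a-1]}{[2]}\, e_2(z) \right).
\]
Only the two terms with $h_2(z)$ fail to be symmetric in $a$ and $b$. Formula~\eqref{second} now follows from
\begin{gather*}
[a][b-1] - [b][a-1] = q^{a-1}[b-a], \qquad [a+1][b-1] - [a-1][b+1] = [2]\, q^{a-1}[b-a], \\
[a][b] - [a+b-1] = q[a-1][b-1].
\end{gather*}
In particular, $q^a z_1^2$ has coefficient $1$.

The $m$-th summand of~\eqref{steps} has no terms of degree less than $m$ in $y$. For $m = a+1$, its two parts have the same component of degree $a+1$, namely $h_{a+1}(y)$. Hence every monomial of $D$ has degree at least $a+2$ in $y$ and at least $2$ in $z$. Since $D$ is symmetric, its exponents lie in $E$.
\end{proof}

\begin{lem}\label{compare}
With $\kappa \coloneqq p_1[\W_b]/p_1[\W_a]$, we have
\[
F_{b,a} \le \left( \frac{h_b(x)}{h_a(x)} \right)^{a} F_{a,a}, \qquad h_k[\W_b] \le \kappa^k h_k[\W_a] \quad \forall k .
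\]
\end{lem}

\begin{proof}
Write $x^j$ for the componentwise power. Since $x^j \le x$, Lemma~\ref{basic}\ref{b_mono} shows that $h_m(x^j)/h_m(x)$ is nonincreasing in $m$. The $j$-th power sum of the monomials of degree $m$ is $h_m(x^j)$, and $h_b(x) \ge h_a(x)$. So Lemma~\ref{basic}\ref{b_comp} gives the first inequality.

In the same way, $h_m(\zeta^j)/h_m(\zeta)$ is nonincreasing in $m$. If a quotient of two positive sequences is nonincreasing, then so is the quotient of their partial sums. Thus $v_m(\zeta^j)/v_m(\zeta)$ is nonincreasing, and hence so is $q^{jm} v_m(\zeta^j)/(q^m v_m(\zeta))$. Taking partial sums once more shows that $p_j[\W_m]/p_1[\W_m]$ is nonincreasing. Therefore $p_j[\W_b] \le \kappa\, p_j[\W_a]$, and Lemma~\ref{basic}\ref{b_comp} applies again.
\end{proof}

\section{Proof of Theorem~\ref{ineq}}\label{sec_ineq}

Until the end of Lemma~\ref{case5}, we assume that
\[
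a < b \le a^2
\]
and that $a$ is sufficiently large. The required size of $a$ will never depend on $b$, $n$ or $x$. Put
\[
H \coloneqq h_a(x) = u_0 + \dots + u_a, \qquad L \coloneqq [a], \qquad Z \coloneqq h_1(\zeta), \qquad \Lambda \coloneqq \log^5 a .
\]
We also write $\gamma \coloneqq u_1 = q(1+Z)$, and note that
\begin{equation}\label{qL}
(1-q)L = 1 - q^a \le 1 .
\end{equation}

We distinguish five cases. The first is the immediate vicinity of the locus $z = 0$, where $D$ vanishes. In the next two, $H$ is large enough for rough estimates to suffice. The last two are the delicate ones. We treat them using~\eqref{expansion} when $q$ is close to $1$, and using~\eqref{steps} otherwise.

\begin{lem}\label{case1}
If $Z \le q a^{-13}$, then $D \ge q^a z_1^2/(16 b^2)$.
\end{lem}

\begin{proof}
Since $h_2(z) \ge q^2Z^2/2$, the term~\eqref{second} is at least $G q^{a+2} Z^2/(8b^2)$. Put
\[
R \coloneqq (u_{a+1} + \dots + u_b) F_{b,a-1}.
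\]
By~\eqref{steps} and~\eqref{overcount}, $D + R$ has nonnegative coefficients. So the part of $D$ of degree at least $3$ in $\zeta$ is bounded below by $-R_{\ge 3}$, where $R_{\ge 3}$ is the corresponding part of $R$.

Evaluate $R$ with $\zeta/(4bZ)$ in place of $\zeta$. There all $v_k$ are at most $1/(2b)$. Hence $u_m = q^m(1 + v_m) \le 2q^{a+1}$ for $m > a$, and $p_1[\W_b] \le 1/2$. The first form of~\eqref{expansion} then gives $F_{b,a-1} \le G \sum_k 2^{-k}$, so that $R \le 4b\, q^{a+1} G$ at this point. As $R$ has nonnegative coefficients and $4bZ \le 1$, at the original point we obtain
\[
R_{\ge 3} \le (4bZ)^3 \cdot 4b\, q^{a+1} G \le \frac{G q^{a+2} Z^2}{16 b^2},
\]
using $Z \le q/(4096\, b^6)$. The claim follows from $G \ge 1$ and $qZ \ge z_1$.
\end{proof}

\begin{lem}\label{case2}
If $H \ge a \log^2 a$, then $D \ge 1$.
\end{lem}

\begin{proof}
Put $N \coloneqq (a+1)(r_{a+1}[x] - 1) \ge 0$. By Lemma~\ref{basic}\ref{b_shift}, we have $r_k[x] \ge 1 + N/k$ for $k \le a$, and $r_m[x] \le 1 + N/m$ for $m > a$. Furthermore, $F_{a,m}/F_{a,m-1}$ is at least $1$, and it is at least $H/m$ by Lemma~\ref{basic}\ref{b_low}. Lemma~\ref{compare} thus gives
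\begin{equation}\label{product}
\frac{F_{a,b}}{F_{b,a}} \ge \prod_{m=a+1}^b \frac{\max(1, H/m)}{(1 + N/m)^a}.
\end{equation}
Since $F_{b,a} \ge 1$, it suffices to show that this product is at least $2$.

If $N \ge 3$, then for $a < m \le b$,
\[
\frac{H}{(1+N/m)^a} \ge \prod_{k=1}^a \frac{1 + N/k}{1 + N/(a+1)} \ge \binom{a+3}{3} e^{-3} \ge 2m,
\]
because each factor in the second expression increases with $N$. So every factor in~\eqref{product} is at least $2$.

If $N < 3$, then each denominator in~\eqref{product} is at most $e^3$, and their product is at most $(b/a)^{3a} \le a^{3a}$. In case $b \le H/e^4$, all numerators are at least $e^4$, and we are done. Otherwise, at least $(a \log^2 a)/100$ of the numerators are at least $e^4$, and their product exceeds $2a^{3a}$.
\end{proof}

\begin{lem}\label{case3}
If $\Lambda L \le H < a\log^2 a$, then $D \ge q^{a+1}$.
\end{lem}

\begin{proof}
We have $L < a/\log^3 a$. Since $L \ge aq^a$, this forces $q^a \le 1/2$, and so $1 - q \ge 1/(2L)$ by~\eqref{qL}. The inequalities $\gamma^k/k! \le u_k \le a^2$ for $k = \lceil \log a \rceil$ give $\gamma \le 10 \log a$. Hence by Lemma~\ref{basic}\ref{b_shift},
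\begin{equation}\label{decay}
r_k[y] \le q + \frac{\gamma}{k} \le 1 - \frac{1}{4L} \qquad \forall k \ge a/4 .
\end{equation}
In particular, $u_k \le H e^{-a/(16L)} \le a^{-3}$ for $k \ge 3a/4$. It also follows that $h_b(x)/h_a(x) \le 1 + a^2 u_{a+1}$, and Lemma~\ref{compare} yields
\begin{equation}\label{upper3}
F_{b,a} \le (1 + 2a^3 u_{a+1})\, F_{a,a}.
\end{equation}

For a lower bound on $F_{a,b}$, put $l \coloneqq \lceil L \log^2 a \rceil \le a/4$. Let $\A' \subseteq \A_a$ consist of the monomials of degree at least $2$. Then $p_1[\A'] = H - 1 - \gamma \ge 2l$, so that $r_k[\A'] \ge 2$ for $k \le l$. Therefore
\[
F_{a,a} = \sum_{k=0}^a h_k[\A']\, h_{a-k}(x) \le 2H \sum_{k=l}^a h_k[\A'] .
\]
The sequence $(u_k)$ is log-concave, and $u_{a+1-l} \le 1 = u_0$. Thus for $l \le k \le a$,
\[
u_{a+1-k} \ge u_{a+1-l} \ge e^{l/(4L)}\, u_{a+1} \ge 2H a^4\, u_{a+1},
\]
where the second step uses~\eqref{decay}. We conclude that
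\[
F_{a,b} - F_{a,a} \ge h_{a+1}[\A_a] \ge \sum_{k=l}^a h_k[\A']\, u_{a+1-k} \ge a^4 u_{a+1} F_{a,a}.
\]
Comparison with~\eqref{upper3} gives $D \ge u_{a+1} \ge q^{a+1}$.
\end{proof}

\begin{lem}\label{case4}
If $H < \Lambda L$ and $L \ge \Lambda^4$, then $D \ge q^a z_1^2/(288\, b^2)$.
\end{lem}

\begin{proof}
Put $W \coloneqq p_1[\W_a] \le H$. By~\eqref{expansion} and Lemma~\ref{compare},
\begin{equation}\label{weighted}
D \ge G \sum_{k=0}^b \pi_k (1 - \varphi_k), \qquad \text{where} \quad \pi_k \coloneqq \frac{[b]_k}{[a+b]_k}\, h_k[\W_a], \quad \varphi_k \coloneqq \kappa^k\, \frac{[a]_k}{[b]_k}.
\end{equation}
We will show that the negative terms of this sum occur only for small $k$, and that a single positive term outweighs all of them.

We start by bounding $v \coloneqq \sum_{k \ge 1} h_k(\zeta)$. For $r \coloneqq \lfloor L/4 \rfloor$, we have $q^r \ge 3/4$ by~\eqref{qL}, and $[a-r+1] \ge 3L/4$. Hence~\eqref{W_sum} gives $W \ge v_r\, q^r [a-r+1] \ge v_r L/2$. So $v_r \le 2\Lambda \le r/2$, and Lemma~\ref{basic}\ref{b_sum} implies
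\[
v \le 5\Lambda .
\]
Next, Lemma~\ref{basic}\ref{b_conc} shows that
\[
\sum_{i \ge 1} (v - v_i) = \sum_{k \ge 2} (k-1) h_k(\zeta) \le \sum_{i,j \ge 1} h_i(\zeta) h_j(\zeta) = v^2 .
\]
With $\tau \coloneqq [b] - [a] = q^a[b-a]$, equation~\eqref{W_sum} therefore yields
\[
W \ge qv(L - v) \ge vL/2, \qquad p_1[\W_b] - W \le qv\tau .
\]
Consequently,
\[
\kappa \le 1 + \frac{\tau}{L - v}, \qquad \text{while} \qquad \frac{[b-i]}{[a-i]} = 1 + \frac{\tau}{L - [i]} \quad (0 \le i < a).
\]
In terms of the increasing function $g(t) \coloneqq \log\big(1 + \tau/(L-t)\big)$ on $[0,L)$, we obtain
\begin{equation}\label{logphi}
\log \varphi_k \le \sum_{i=0}^{k-1} \big( g(v) - g([i]) \big) \qquad (k \le a).
\end{equation}
We have $g'(t) = \tau/\big((L-t)(L+\tau-t)\big)$. Hence $\eps \le g' \le 2\eps$ on $[0,L/4]$, where
\[
\eps \coloneqq \frac{\tau}{L(L+\tau)} \qquad \text{satisfies} \qquad \frac{q^a}{b^2} \le \eps \le \frac{1}{L}.
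\]

Now put $l \coloneqq \lfloor 16 v \rfloor + 2 \le 100\Lambda$. For $i \le l$ we have $i/2 \le [i] \le L/4$. So~\eqref{logphi} implies
\[
\log\varphi_k \le 2\eps v k - \frac{\eps\, k(k-1)}{4} \qquad (k \le l).
\]
Since $2\eps v l \le 1$ and $l - 1 \ge 16 v$, this gives
\begin{equation}\label{phis}
\varphi_k - 1 \le 4\eps v l \quad (1 \le k < l), \qquad\qquad 1 - \varphi_l \ge \eps/8 .
\end{equation}
The summands of~\eqref{logphi} with $i \ge l$ are nonpositive, because $[l] \ge l/2 \ge v$. Also $\varphi_k = 0$ for $k > a$. Thus $\varphi_k \le 1$ for all $k > l$.

It remains to compare the weights. For $1 \le k \le l$, we have
\[
\frac{[b-k+1]}{[a+b-k+1]} \ge \frac{b-k+1}{a+b-k+1} \ge \frac13,
\]
and so Lemma~\ref{basic}\ref{b_low} gives
\[
\frac{\pi_k}{\pi_{k-1}} \ge \frac{W}{3k} \ge \frac{vL}{6l}.
\]
If $l > 2$, then $v \ge 1/16$, and the right-hand side is at least $1$. So both for $l = 2$ and for $l > 2$,
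\[
\pi_k \le \frac{6l}{vL}\, \pi_l \quad (1 \le k < l), \qquad\qquad \pi_l \ge \pi_2 \ge \frac{W^2}{18} \ge \frac{z_1^2}{18}.
\]
Inserting this and~\eqref{phis} into~\eqref{weighted}, and using $\varphi_0 = 1$, we find
\[
D \ge G\, \eps\, \pi_l \left( \frac18 - \frac{24\, l^3}{L} \right) \ge \frac{\eps\, \pi_l}{16} \ge \frac{q^a z_1^2}{288\, b^2}. \qedhere
\]
\end{proof}

\begin{lem}\label{case5}
If $H < \Lambda^5$ and $Z > q a^{-13}$, then $D \ge q^a z_1^2/8$.
\end{lem}

\begin{proof}
Put $M \coloneqq 2\Lambda^5$. Any fixed power of $M$ is negligible compared with any fixed positive power of $a$. Lemma~\ref{basic}\ref{b_sum} gives $\sum_{k \ge 0} u_k \le M$, and therefore
\[
\gamma \le M, \qquad 1 - q \ge 1/M, \qquad \sum_{k \ge 1} u_k \le \gamma M .
\]
Let $\A$ be the infinite family of all nonconstant monomials in $y$, and define
\[
\mu \coloneqq \sum_{w \in \A} \frac{w}{1-w} \le \gamma M^2, \qquad \Omega \coloneqq \prod_{w \in \A} \frac{1}{1-w} \le e^\mu .
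\]
We have $F_{m,a-1} \le \Omega$ for all $m$. By~\eqref{steps}, \eqref{overcount} and $u_{a+1} \ge q^{a+1}$, it is thus enough to show that
\begin{equation}\label{goal5}
h_m[\A_a] \ge u_m \left( \Omega + \frac{q \zeta_1^2}{8} \right) \qquad \forall m > a .
\end{equation}

Put $j \coloneqq \lfloor a/4 \rfloor$, and write $r_{2j}[y] = q(1 + \xi)$. Then $\xi = h_{2j}(\zeta)/h_{2j-1}(1,\zeta)$. This formula and Lemma~\ref{basic}\ref{b_shift} show that
\begin{equation}\label{xi}
0 \le \xi \le \min\left( \frac{Z}{2j},\, Z^{2j} \right).
\end{equation}
By log-concavity, $u_{m-k} \ge u_m\, q^{-k}(1+\xi)^{-k}$ for $k \le 2j$. The alphabet $\A_a$ contains three disjoint subalphabets: the variables $y$, the monomials $q\A_{a-1}$, and the quadratic monomials in $z$. We keep only those multisets that use at most $j$ elements from each of the last two, and apply Lemma~\ref{basic}\ref{b_low} to the last one. This gives $h_m[\A_a] \ge u_m I J$, where
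\[
I \coloneqq \sum_{i=0}^j \frac{h_i[\A_{a-1}]}{(1+\xi)^i}, \qquad J \coloneqq \sum_{k=0}^j \frac{T^k}{k!}, \qquad T \coloneqq \frac{h_2(z)}{q(1+\xi)} \ge \frac{qZ^2}{2(1+\xi)} .
\]

Suppose first that $Z \ge 16M^2$. Put $\nu \coloneqq \gamma M^2$, so that $q \le \nu \le M^3$. By~\eqref{xi} and $qZ \ge \gamma/2$,
\[
T \ge \frac{qZ}{2} \left( \frac1Z + \frac{1}{2j} \right)^{-1} \ge 2\nu .
\]
Since $I \ge 1$ and $\Omega \le e^\nu$, we get
\[
IJ - \Omega \ge \nu - \sum_{k > j} \frac{\nu^k}{k!} \ge \frac{\nu}{2} \ge \frac{q}{2},
\]
which proves~\eqref{goal5}.

Now suppose that $Z < 16M^2$, and put $t \coloneqq \min(qZ^2/4,\, 1)$. Then
\begin{equation}\label{t_bounds}
t \ge \frac{qZ^2}{256M^4}, \qquad t \ge \frac{q^3}{4a^{26}}, \qquad t \ge \frac{q\zeta_1^2}{4}.
\end{equation}
As $\xi \le 1$, we have $J \ge 1 + t$. We claim that $I \ge (1 - t/4)\,\Omega$. This implies $IJ \ge (1 + t/2)\,\Omega \ge \Omega + t/2$, and hence~\eqref{goal5}.

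To prove the claim, draw a finite multiset from $\A$ with probability proportional to the product of its elements. The multiplicities are independent and geometrically distributed, and the size $K$ of the multiset has mean $\mu$. Let $B$ be the event that $K > j$ or that a monomial of degree at least $a$ occurs. Then
\[
I/\Omega = \mathbb{E}\big[ (1+\xi)^{-K}\, 1_{B^c} \big] \ge 1 - \xi\mu - \mathbb{P}(B).
\]
The first bound in~\eqref{xi} for $Z \ge a^{-1/2}$, and the second for $Z < a^{-1/2}$, show that $\xi \le 3Z^2/\sqrt{a}$. Also $\gamma \le 17qM^2$, and so $\mu \le 17qM^4$. The first inequality of~\eqref{t_bounds} now gives $\xi\mu \le t/8$.

Finally, all elements of $y/\sqrt{q}$ and of $\A/\sqrt{q}$ are at most $\sqrt{q} \le 1 - 1/(2M)$. The sums of these two families are at most $17M^2$ and $17M^3$, respectively. The union bound and Markov's inequality for $q^{-K/2}$ therefore give
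\begin{align*}
\mathbb{P}(B) &\le \sum_{k \ge a} u_k + q^{j/2}\, \mathbb{E}\big[q^{-K/2}\big] \\
&\le q^{a/2} \prod_{w \in y} \frac{1}{1 - w/\sqrt{q}} + q^{j/2} \prod_{w \in \A} \frac{1}{1 - w/\sqrt{q}} \;\le\; 2\, q^{j/2}\, e^{34M^4}.
\end{align*}
Since $q \le e^{-1/M}$, this is at most $q^3 a^{-27}$, which is at most $t/8$ by~\eqref{t_bounds}. The claim follows.
\end{proof}

For larger $b$, we use the following result.

\begin{thm}[{\cite{quadratic}}]\label{quadratic}
For $a \ge 2$ and $b \ge a(a-1)$, the canonical multiplication map $\Sym^b(\Sym^a V) \to \Sym^a(\Sym^b V)$ is surjective for every finite-dimensional complex vector space $V$. In particular, $D$ is Schur positive.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{ineq}]
If $x_3 = 0$, then both sides of~\eqref{ineq_eq} vanish by Lemma~\ref{support}. Otherwise, we normalize to $x_1 = 1$, so that $x^\theta = q^a z_1^2 \le q^{a+1} \le 1$.

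Suppose that $b \le a^2$. If none of Lemmas~\ref{case2}, \ref{case3} and~\ref{case4} applies, then $H < \Lambda L$ and $L < \Lambda^4$. So $H < \Lambda^5$, and either Lemma~\ref{case1} or Lemma~\ref{case5} applies. Each of the five lemmas gives $D \ge x^\theta/(288\, b^2)$.

If $b > a^2$, then $D$ has nonnegative coefficients by Theorem~\ref{quadratic}. Hence $D \ge x^\theta$ by Lemma~\ref{support}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_main}

If $a = b$ or $n \le 2$, then $\rho \cong \sigma$. So let $a < b$ and $n \ge 3$.

\begin{proof}[Proof of (a)]
By Lemma~\ref{support}, the exponents of $D$ lie in the symmetric set $E$. Put $P \coloneqq \sum_{\alpha \in E} x^\alpha$. For $x_1 \ge \dots \ge x_n > 0$, inequality~\eqref{dominance} and Theorem~\ref{ineq} give
\[
P(x) \le |E|\, x^\theta \le 288\, b^2\, |E|\, D(x).
\]
The two outer expressions are symmetric, so the inequality between them holds on all of $\R_{>0}^n$. Proposition~\ref{catalyst} now provides a nonzero homogeneous polynomial representation $\eta$ whose character $g$ makes $gD$ Schur positive. This means that $\rho \otimes \eta \hookrightarrow \sigma \otimes \eta$.
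\end{proof}

\begin{proof}[Proof of (b)]
Replacing one tensor factor at a time gives $\rho^{\otimes k} \otimes \eta \hookrightarrow \sigma^{\otimes k} \otimes \eta$ for all $k$. Hence
\[
\rho^{\otimes k} \hookrightarrow \rho^{\otimes k} \otimes \eta \otimes \eta^* \hookrightarrow \sigma^{\otimes k} \otimes \eta \otimes \eta^*,
\]
and it suffices to embed $\eta \otimes \eta^*$ into a tensor power of $\sigma$.

The centre of $\SU(n)$ acts trivially on $\eta \otimes \eta^*$ and on $\omega \coloneqq \sigma^{\otimes n}$. Since $\omega$ is nontrivial, it is a faithful representation of the simple group $\PSU(n)$. Its determinant is trivial, so that $\omega^*$ embeds into a power of $\omega$. Therefore every irreducible representation of $\PSU(n)$ occurs in some power of $\omega$.

As $\Sym^{ab} V \subseteq \sigma$, the Pieri rule shows that $\omega$ contains the trivial representation. Then $\omega$ is reducible, and $\omega \otimes \omega^*$ contains the trivial representation at least twice. It follows that the multiplicity of each irreducible representation in $\omega^{\otimes m}$ tends to infinity with $m$. So $\eta \otimes \eta^* \hookrightarrow \omega^{\otimes m}$ for large $m$.
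\end{proof}

\section{The case of the symmetric groups}\label{sec_sym}

Foulkes' conjecture is often stated in terms of the wreath products $S_a \wr S_b$ and $S_b \wr S_a$, which are subgroups of $S_{ab}$. We regard them as subgroups of every $S_N$ with $N \ge ab$. The conjecture is then equivalent to the statement that every Specht module $S^\lambda$ with $|\lambda| \ge ab$ has at least as many invariants under the first group as under the second. Theorem~\ref{ineq} implies this as soon as the third row of $\lambda$ is long.

\begin{thm}\label{specht}
For $b > a \ge a_0$ and $n \ge 3$, there is $K \ge ab$ such that every partition $\lambda$ with at most $n$ parts and $\lambda_3 \ge K$ satisfies
\[
\dim\, (S^\lambda)^{S_a \wr S_b} > \dim\, (S^\lambda)^{S_b \wr S_a}.
\]
\end{thm}

\begin{proof}
Put $N \coloneqq |\lambda|$, and write $D = \sum_\mu D_\mu s_\mu$ in $n$ variables. By Frobenius reciprocity and the branching rule, the difference of the two dimensions is $\sum_\mu D_\mu f^{\lambda/\mu}$, where $f^{\lambda/\mu}$ counts standard skew tableaux. Okounkov and Olshanski~\cite[Theorems~8.1 and~11.1]{OO} proved that
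\[
N(N-1)\cdots(N - |\mu| + 1)\, \frac{f^{\lambda/\mu}}{f^\lambda} = \sum_T \prod_{\square \in \mu} \big( \lambda_{T(\square)} - c(\square) \big).
\]
Here $c(\square)$ is the content of a box, and $T$ runs over the reverse semistandard tableaux of shape $\mu$ with entries at most $n$. The part of top degree of the right-hand side is $s_\mu(\lambda)$.

By Lemma~\ref{support}, each $\mu$ with $D_\mu \ne 0$ is dominated by $\theta$. So the weights of all relevant $T$ lie in $E$. Every term of lower degree is therefore a constant multiple of a monomial $\lambda^\beta$ with $|\beta| < ab$, $\beta_1 \le \theta_1$ and $\beta_1 + \beta_2 \le \theta_1 + \theta_2$. Applying~\eqref{dominance} to $\lambda^\beta \lambda_3^{ab - |\beta|}$ gives $\lambda^\beta \le \lambda^\theta/\lambda_3$. Hence for a constant $C$ depending only on $a$, $b$ and $n$,
\[
\frac{N(N-1)\cdots(N-ab+1)}{f^\lambda} \sum_\mu D_\mu f^{\lambda/\mu} \;\ge\; D(\lambda) - \frac{C \lambda^\theta}{\lambda_3} \;\ge\; \lambda^\theta \left( \frac{1}{288\, b^2} - \frac{C}{\lambda_3} \right).
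\]
This is positive for large $\lambda_3$.
\end{proof}

\begin{rem}
Equivalently, the single catalyst $V^{\otimes k}$ works on all constituents with $\lambda_3 \ge K$, for every $k$: each of them occurs in $\sigma \otimes V^{\otimes k}$ at least as often as in $\rho \otimes V^{\otimes k}$.
\end{rem}

\end{document}
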